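\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{problem}{Problem}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{On the Capacity and the Optimal Power Levels of Large MIMO Systems with Finite Rate Covariance Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multiple-input multiple-output (MIMO) transmitter that receives finitely many bits of channel state feedback must choose its covariance matrix from a finite codebook. Large system analyses usually restrict this codebook to the power on/off strategy, in which all active beams carry the same power. We remove the restriction. For Rayleigh fading, with a number of feedback bits proportional to the number of channel coefficients, we give the limiting capacity by a variational formula at every signal-to-noise ratio (SNR), antenna ratio and feedback rate. With more receive than transmit antennas, we derive an elementary upper bound and determine exactly when it is attained. The optimal strategy is then water filling with a Wishart matrix as the water level, and the capacity has a closed form. With at least as many receive as transmit antennas, we prove that in every other case the optimal distribution of beam powers is discrete. Finally, for every antenna ratio, power on/off attains the capacity under a per-codeword power constraint on an open set of SNRs and feedback rates, while it is strictly suboptimal at high feedback rate.
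\end{abstract}

\section{Introduction}

This paper studies the best use of a finite rate feedback link in a MIMO system. With perfect channel state information, the transmitter sends along the eigenvectors of the channel and allocates power by water filling. With $R_{\rm fb}$ feedback bits per fading block, it selects one of $2^{R_{\rm fb}}$ covariance matrices, and the capacity is the optimum over the codebook and the selection rule \cite{Lau}. Beam directions and beam powers are coupled in this optimization.

Dai, Liu, Lau and Rider \cite{Dai} simplify the problem by adopting the power on/off strategy. Their main asymptotic result, \cite[Theorem 2]{Dai}, gives the limiting information rate when beamforming is perfect and shows that the optimal fraction of active beams tends to a constant. Finite feedback is then treated by an approximation based on Grassmann quantization bounds \cite{Grass}, and the near optimality of power on/off is supported by simulation. For a single beam, exact large system limits were found in \cite{DLR,SH}. For a proportional number of equal power beams, Santipach and Honig \cite{SH} give a Gaussian approximation. Dabbagh and Love \cite{DL} bound the loss of general covariance codebooks in fixed dimension. These works determine neither the capacity over all covariance codebooks nor the power allocation that achieves it.

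We treat this unrestricted problem, with $r$ denoting the number of feedback nats divided by the squared number of transmit antennas. The results are as follows.

\begin{itemize}
\item The normalized capacity converges to a maximum over \emph{power profiles}, that is, distributions of beam powers (Theorem \ref{t1}). The rate formula in \cite[Theorem 2]{Dai} is the case of an on/off profile and $r\to\infty$.
\item The capacity has an elementary closed form whenever a certain free deconvolution exists (Theorem \ref{t2}). This includes all $r\ge5$ when ordinary water filling activates every transmit dimension.
\item If there are at least as many receive as transmit antennas, an optimal profile is either this deconvolution or discrete (Theorem \ref{t3}). For square systems it is discrete at every SNR and every finite $r$, although the water filling profile has a continuous part.
\item For every antenna ratio, there is an open set of SNRs and feedback rates on which every optimal profile is on/off (Theorem \ref{t4}).
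\end{itemize}

Several ideas are borrowed. Theorem \ref{t2} is a matrix form of the Shannon lower bound \cite{Shannon}. Theorem \ref{t3} is modeled on the scalar result that an optimal reproduction is discrete when that bound is not tight, due to Fix and to Rose \cite{Rose}. Our free energy is computed by character expansion, as in Guionnet and Ma\"{\i}da \cite{GM}. The use of complex analysis and Schwinger--Dyson equations for unitary integrals goes back to Matytsin \cite{Mat} and Guionnet \cite{Gui}; see also \cite{BGH}.

Section II describes the model and the tools. Section III gives the capacity formula, and Section IV the closed form. Section V describes the optimal power levels and compares the capacity with power on/off. Section VI lists what remains open. The longer proofs are in the Appendix.

\section{Preliminaries}

We write $\tau=\frac1n\tr$, $\|\cdot\|$ for the operator norm, $dU$ for Haar probability measure on the unitary group, and $\Delta(x)=\prod_{i<j}|x_i-x_j|$. The Cauchy transform of a measure or density $\sigma$ is $\G\sigma(\zeta)=\int(\zeta-a)^{-1}\sigma(da)$. The letter $K$ denotes constants whose value may change.

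\subsection{System Model and Design Problem}

There are $n=L_T$ transmit and $L_R$ receive antennas. The channel matrix $H$ has i.i.d.\ $\mathcal{CN}(0,1)$ entries and is known at the receiver. The noise has identity covariance. Put $A=H^\dagger H/n$. A Gaussian input with covariance $\Sigma/n$ has power $\tau(\Sigma)$, and its rate in nats per transmit antenna is
\[
f(A,\Sigma)=\tfrac1n\ln\det(I+A\Sigma).
\]

\begin{problem}[Covariance Codebook Design]
Maximize $\E f(A,\Sigma_{\varphi(H)})$ over codebooks of at most $2^{R_{\rm fb}}$ matrices $\Sigma_i\ge0$ and feedback functions $\varphi$. Denote the supremum by $C_n$ under the per-codeword constraint $\tau(\Sigma_i)\le\rho$, and by $C_n^{\rm av}$ under the average constraint $\E\,\tau(\Sigma_{\varphi(H)})\le\rho$.
\end{problem}

The second version is the general design problem posed in \cite[Section II-A]{Dai}. The first constraint is the one met by a constant number of active beams. Throughout, $\rho>0$ and
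\[
n\to\infty,\qquad L_R/n\to c\in(0,\infty),\qquad R_{\rm fb}\ln2/n^2\to r\in(0,\infty).
\]

The gradients of $nf$ in $\Sigma$ and in $A$ are
\[
T=(I+A\Sigma)^{-1}A,\qquad S=\Sigma(I+A\Sigma)^{-1}.
\]
They satisfy $0\le T\le A$ and $0\le S\le\Sigma$. The matrix $T$ increases with $A$ and decreases with $\Sigma$. If $v$ is a unit vector with $\Sigma v=yv$, comparison of $\Sigma$ with $yvv^\dagger$ gives
\begin{equation}\label{Tb}
v^\dagger Tv\le \frac{v^\dagger Av}{1+y\,v^\dagger Av}.
\end{equation}
Hence, for nonnegative diagonal matrices $D,D'$ and every $U$,
\begin{equation}\label{lip}
|f(A,UDU^\dagger)-f(A',UD'U^\dagger)|\le\|A-A'\|\tau(D)+\frac{1+\|A'\|}{n}\sum_j\Big|\ln\frac{1+d_j}{1+d_j'}\Big|.
\end{equation}

A \emph{power profile} is a probability measure on $[0,\infty)$ with finite mean. It is \emph{on/off} if it has the form $(1-s)\delta_0+s\delta_y$. Let $\mathcal P_\rho$ be the set of profiles of mean at most $\rho$. We measure the distance between two profiles by the $L^1$ Wasserstein distance between their images under $y\mapsto\ln(1+y)$. On $\mathcal P_\rho$ this metric induces weak convergence, and $\mathcal P_\rho$ is compact.

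\subsection{Random Matrix Theory}

The spectral law of $A$ converges almost surely to the Marchenko--Pastur law $\alpha$. It has an atom of mass $(1-c)_+$ at zero and density
\[
\alpha'(a)=\frac{\sqrt{(a-a_-)(a_+-a)}}{2\pi a},\qquad a_\pm=(1\pm\sqrt c)^2 .
\]
The extreme nonzero eigenvalues converge to $a_\pm$. The function $u(\zeta)=\int a(\zeta-a)^{-1}\alpha(da)$ maps the complement of $[a_-,a_+]$ in the Riemann sphere onto $\{|u|<\sqrt c\}$, with inverse
\begin{equation}\label{mp}
\zeta=(1+u)(c+u)/u .
\end{equation}
For $a_-<a<a_+$ put
\[
\omega(a)=a-c-u(a+i0)=\tfrac12(a+1-c)+i\pi a\alpha'(a),\qquad\text{so that }|\omega(a)|^2=a.
\]
Let $w_{\theta,\gamma}$ be the Marchenko--Pastur law with $R$-transform $s\mapsto\theta/(\gamma-s)$. Let $\check\mu$ be the reflection of $\mu$ about zero, and let $\boxplus$ denote free additive convolution. We use the following results.

\begin{enumerate}
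\item[(R1)] \cite{GZ} If Hermitian matrices $X_n,X_n'$ have bounded norms and limiting spectral laws $\sigma,\sigma'$, then $n^{-2}\ln\int e^{n\tr(X_nUX_n'U^\dagger)}dU$ converges to a number $\mathcal H(\sigma,\sigma')$. A variational formula for $\mathcal H$ is given in \cite{Mat,GZ}, and a numerical method in \cite{MM}.
\item[(R2)] \cite{KT}, \cite[Section 2]{NS} If $B,D$ have simple ordered spectra $b,d$, then the ordered spectrum $x$ of $B+UDU^\dagger$ has density $K_n\Delta(x)\mathrm{Vol}(b,d,x)/(\Delta(b)\Delta(d))$ on the hyperplane $\sum x_i=\sum(b_i+d_i)$. Here $\mathrm{Vol}$ is the volume of the hive polytope. These polytopes are fibers of a convex cone, so $\Delta(x)\mathrm{Vol}(b,d,x)$ is jointly log-concave.
\item[(R3)] \cite{CM} Let $W$ have density proportional to $\det(W)^ke^{-n\gamma\tr W}$ on $W>0$, with integer $k\ge0$ and $1+k/n\to\theta$. Let $D$ be deterministic, with a compactly supported limiting law $\mu$ and eigenvalues in its support. Almost surely the spectral law of $W-D$ tends to $w_{\theta,\gamma}\boxplus\check\mu$, and the extreme eigenvalues tend to the ends of its support.
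\end{enumerate}

\subsection{Cauchy Transforms}

\begin{enumerate}
\item[(C1)] \cite{AD} A nonzero finite positive measure $\sigma$ on $[0,a_+]$ satisfies $\G\sigma(\zeta)=\sigma(\mathbb R)\zeta^{-1}e^{\G\xi(\zeta)}$, where $\xi(a)=-\frac1\pi\arg\G\sigma(a+i0)\in[0,1]$ on $[0,a_+]$ and $\xi=0$ elsewhere.
\item[(C2)] \cite{Koosis} For $1<p<\infty$, the nontangential maximal function of $\G q$ has $L^p$ norm at most $K_p\|q\|_p$. If $q$ has bounded support and $\|q\|_\infty$ is less than an absolute constant, then $e^{\G q}$ is uniformly bounded in $L^6$ on the horizontal segments of any bounded set (Zygmund). A nonzero analytic function in a half-plane has nontangential limit zero only on a null set (Luzin--Privalov).
\item[(C3)] \cite{Biane} For a finite positive measure $\sigma$ of compact support, the function $\chi(x)=\inf\{h>0:\int|x+ih-s|^{-2}\sigma(ds)\le1\}$ is continuous. The map $z\mapsto z+\G\sigma(z)$ is conformal from $\{\Im z>\chi(\Re z)\}$ onto the upper half-plane and extends to a homeomorphism of the closures.
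\end{enumerate}

\section{Capacity with Arbitrary Covariance Codebooks}

For $\beta>0$, we always write $\theta=1+\beta$. Define
\[
F_n(\beta,A,D)=\frac1{n^2}\ln\int\det(I+AUDU^\dagger)^{\beta n}\,dU .
\]
This function is nonnegative and convex in $\beta$. The ratio $F_n/\beta$ is nondecreasing in $\beta$ and obeys the same estimate \eqref{lip} as $f$. To describe the limit, put
\begin{align*}
\mathcal S(\sigma,\mu)&=\mathcal H(\sigma,\ln_*\mu)-\frac12\iint\ln\frac{x-y}{\ln x-\ln y}\,\mu(dx)\mu(dy),\\
\mathcal K(\sigma)&=\iint\ln|x-y|\,\sigma(dx)\sigma(dy)-\int[x\ln x+(\theta-x)\ln(\theta-x)]\,\sigma(dx),
\end{align*}
where $\ln_*\mu$ is the image of $\mu$ under the logarithm.

\begin{lemma}\label{l1}
Let $A_n,D_n\ge0$ have limiting spectral laws $\alpha_0,\mu$, with $\|A_n\|$ and $\tau(D_n)$ bounded. Let $\beta_n\to\beta>0$. Then $F_n(\beta_n,A_n,D_n)$ converges. If both laws have compact support in $(0,\infty)$, the limit is
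\begin{equation}\label{F}
\max_\sigma\,[\mathcal S(\sigma,\alpha_0)+\mathcal S(\sigma,\mu)+\mathcal K(\sigma)]-\mathcal K(\mathrm{Unif}[0,1]),
\end{equation}
where $\sigma$ ranges over probability measures on $[0,\theta]$ with density at most one. In general, one clips both laws to $[\epsilon,1/\epsilon]$ and lets $\epsilon\to0$ in \eqref{F}.
\end{lemma}

\begin{IEEEproof}
By \eqref{lip} we may assume that all eigenvalues lie in $[\epsilon,1/\epsilon]$. Since $f$ is bounded, we may assume that $k=\beta_nn$ is an integer. The dual Cauchy identity and Schur orthogonality give
\[
e^{n^2F_n}=\sum_{\lambda\subset(k^n)}s_{\lambda'}(1^k)s_\lambda(1^n)\,\frac{s_\lambda(A)}{s_\lambda(1^n)}\,\frac{s_\lambda(D)}{s_\lambda(1^n)} .
\]
Put $l_i=\lambda_i+n-i$. The weight $s_{\lambda'}(1^k)s_\lambda(1^n)$ is proportional to $\Delta(l)^2\prod_i\binom{k+n-1}{l_i}$ and equals one for the empty partition. By the Harish-Chandra formula,
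\[
\frac{s_\lambda(A)}{s_\lambda(1^n)}=\frac{\Delta(\ln a)}{\Delta(a)}\int e^{\tr(\mathrm{diag}(l)\,U(\ln A)U^\dagger)}dU .
\]
There are $e^{O(n)}$ terms, so only the largest matters. The $l_i$ are distinct integers. Thus the possible limiting laws of $l/n$ are exactly the measures $\sigma$ in the statement, and pairs with $|l_i-l_j|<\delta n$ contribute $O(\delta\ln(1/\delta))$ to their normalized logarithmic energy. Stirling's formula and (R1) now give \eqref{F}.
\end{IEEEproof}

Write $F(\beta,\mu)$ for the limit when $\alpha_0=\alpha$, and define
\begin{equation}\label{I}
\I(r,\mu)=\inf_{\beta>0}\frac{r+F(\beta,\mu)}{\beta}.
\end{equation}
By \eqref{lip}, $F/\beta$ and $\I$ are Lipschitz in $\mu$, with a constant depending only on $c$.

\begin{thm}\label{t1}
For all $c,r,\rho>0$,
\[
\lim C_n=C(r,\rho)\triangleq\max_{\mu\in\mathcal P_\rho}\I(r,\mu).
\]
Every maximizer has compact support and mean $\rho$. Moreover $C_n^{\rm av}$ converges to $C^{\rm av}(r,\rho)$, where $C^{\rm av}(r,\cdot)$ is the least concave majorant of $C(r,\cdot)$ on $[0,\infty)$.
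\end{thm}

\begin{IEEEproof}
See Appendix \ref{a1}.
\end{IEEEproof}

We call a maximizer an \emph{optimal profile}. The proof shows that independent random rotations of one matrix with this profile achieve $C$. The next corollary relates the theorem to perfect feedback.

\begin{cor}\label{c1}
Let $q_\alpha,q_\mu$ be the quantile functions of $\alpha,\mu$. Then
\begin{equation}\label{inf}
\lim_{r\to\infty}\I(r,\mu)=\int_0^1\ln(1+q_\alpha(x)q_\mu(x))\,dx .
\end{equation}
For fixed $c$ and $\rho$, no on/off profile is optimal when $r$ is sufficiently large.
\end{cor}

\begin{IEEEproof}
The maximum of $f$ over $U$ is attained by aligning the ordered eigenvalues. By a volumetric covering bound, an operator norm ball of radius $\epsilon<1$ has Haar measure at least $(\epsilon/3)^{2n^2}$. By \eqref{lip}, $F/\beta$ therefore increases to the right side of \eqref{inf}, and \eqref{inf} follows. On $\mathcal P_\rho$ this right side is continuous, and its only maximizer is the water filling profile. The on/off profiles form a compact set which does not contain that profile.
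\end{IEEEproof}

For $\mu=(1-s)\delta_0+s\delta_{\rho/s}$, formula \eqref{inf} is the rate in \cite[Theorem 2]{Dai}, up to normalization by $L_T$ in place of $\min(L_T,L_R)$.

\section{Water Filling with Finite Rate Feedback}

Assume $c>1$. Let $\hat\alpha$ be the limiting spectral law of $A^{-1}$, whose mean is $1/(c-1)$. Put
\[
\nu=\rho+\frac1{c-1},\qquad \ell(x)=1-x\ln(1+1/x),
\]
and note that $0<\ell(x)<1/(1+x)$. If ordinary water filling activates all beams, then $A^{-1}+\Sigma=\nu I$ and the rate is $\ln(c\nu)-\ell(c-1)$. With finite rate feedback, $\nu I$ is replaced by a Wishart matrix of mean $\nu I$ that is independent of $\Sigma$.

\begin{thm}\label{t2}
Let $c>1$. There is a unique $\beta>0$ such that
\begin{equation}\label{rb}
r=\frac12\ln\frac{1+\beta}{c^3\nu^2}-\frac\beta2\,\ell(\beta)+\frac{c+3}2\,\ell(c-1).
\end{equation}
With this $\beta$,
\begin{equation}\label{ub}
C(r,\rho)\le C^{\rm av}(r,\rho)\le\ln(c\nu)-\ell(c-1)-\ell(\beta).
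\end{equation}
Both inequalities are equalities if and only if some compactly supported profile $\mu$ satisfies
\begin{equation}\label{dec}
w_{\theta,\theta/\nu}\boxplus\check\mu=\hat\alpha .
\end{equation}
In that case $\mu$ is the only optimal profile. Such a $\mu$ exists and has a bounded density in each of the following cases:
\begin{enumerate}
\item[(a)] $r\ge5$ and $\nu\ge1/a_-$, the latter being equivalent to $\rho\ge2/[(c-1)(\sqrt c-1)]$;
\item[(b)] $r,\rho>0$ are arbitrary and $c$ is sufficiently large in terms of them.
\end{enumerate}
\end{thm}

\begin{IEEEproof}
See Appendix \ref{a2}.
\end{IEEEproof}

In cases (a) and (b), the loss caused by finite rate feedback is exactly $\ell(\beta)$ nats per transmit antenna.

\section{Optimal Power Levels and Comparison with Power On/Off}

The next theorem describes the optimal profile when \eqref{dec} has no solution.

\begin{thm}\label{t3}
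Let $c\ge1$ and $r,\rho>0$, and let $\mu$ be an optimal profile. Then at least one of the following holds:
\begin{enumerate}
\item[(i)] $c>1$ and $\mu$ solves \eqref{dec}, with $\beta$ given by \eqref{rb};
\item[(ii)] the support of $\mu$ has no accumulation point, except possibly its smallest and largest points.
\end{enumerate}
In particular, $\mu$ is purely atomic if $c=1$, and also if $c>1$ and $C(r,\rho)$ is below the bound in \eqref{ub}.
\end{thm}

\begin{IEEEproof}
See Appendices \ref{a3} and \ref{a4}.
\end{IEEEproof}

The idea is that the marginal value of power on a beam is an analytic function of the power of that beam. At an optimum it is the same on all active beams. If the power levels accumulate in the interior of their range, this function is constant, and constancy forces \eqref{dec}.

Power on/off is the simplest discrete profile. By Corollary \ref{c1} it is suboptimal at high feedback rate. At low SNR and comparably low feedback rate, it loses nothing.

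\begin{thm}\label{t4}
For every $c>0$ there is $\kappa_0>0$ with the following property. Given $0<\kappa_1<\kappa_2<\kappa_0$, there is $\rho_0>0$ such that every optimal profile is on/off whenever
\[
0<\rho<\rho_0,\qquad \kappa_1\le r/\rho\le\kappa_2 .
\]
\end{thm}

\begin{IEEEproof}
See Appendices \ref{a3} and \ref{a5}.
\end{IEEEproof}

At each of these fixed positive SNRs, a constant number of equal power beams thus attains $C(r,\rho)$ exactly.

\section{Conclusions}

We have determined the large system capacity of the Rayleigh channel with finite rate covariance feedback. The formula is variational in general and elementary when \eqref{dec} can be solved. The results also show that power on/off is exactly optimal in one regime and strictly suboptimal in another.

The description of the optimal profile is not complete. Theorem \ref{t3} is not proved for $c<1$, and in case (ii) we have not shown that the number of levels is finite. The constants in Theorem \ref{t4} are not computed. Theorems \ref{t3} and \ref{t4} concern the per-codeword constraint, and we have not decided whether $C=C^{\rm av}$ for all parameters.

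\appendices

\section{Proof of Theorem \ref{t1}}\label{a1}

Let $\bar A$ be the diagonal matrix of the expected ordered eigenvalues of $A$. By unitary invariance and Gaussian concentration of singular values, $\E\|A-V\bar AV^\dagger\|\to0$ for a Haar unitary $V$. By \eqref{lip}, we may replace $A$ by $V\bar AV^\dagger$ for codewords of bounded power. Then $0\le f\le K$.

Define $\I_n(r,D)$ as in \eqref{I}, using $F_n(\beta,\bar A,D)$. If $D_n$ has bounded power and limiting law $\mu$, then
\begin{equation}\label{In}
\I_n(r,D_n)\to\I(r,\mu).
\end{equation}
Indeed, Lemma \ref{l1} handles $\beta$ in compact subsets of $(0,\infty)$, and small $\beta$ do not contribute. For $\beta\ge\beta_0$, the quotient is at least $F_n(\beta_0,\bar A,D_n)/\beta_0$, whose limit is at least $\I(r,\mu)-r/\beta_0$. Note also that $\I(r,\mu)\le\I(r',\mu)\le(r'/r)\I(r,\mu)$ for $r<r'$.

\emph{Converse.} Fix $r'>r$. By Chernoff's bound, each codeword satisfies
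\[
\Pr\{f(V\bar AV^\dagger,\Sigma_i)>\I_n(r',\Sigma_i)\}\le e^{-n^2r'} .
\]
With probability tending to one, none of these events occurs. By \eqref{In} and compactness, $\limsup C_n\le C(r',\rho)$. Let $r'\downarrow r$.

\emph{Achievability.} Fix $0<r'<r$ and $\mu\in\mathcal P_\rho$. Choose $D$ with limiting law $\mu$ and $\tau(D)\le\rho$. Consider $f=f(\bar A,UDU^\dagger)$ for Haar $U$. We claim that there is $s_0\ge\I_n(r',D)-o(1)$ with $\Pr\{f\ge s_0\}\ge e^{-n^2r'}$.

This is clear if $f$ is constant. Otherwise $f$ has no atoms, because it is real analytic in $U$, and we choose $s_0$ with $\Pr\{f\ge s_0\}=e^{-n^2r'}$. If $\bar A$ is invertible, then $nf=\ln\det\bar A+\sum_i\ln x_i$, where $x$ is the spectrum of $\bar A^{-1}+UDU^\dagger$. This is concave in $x$. By (R2) and Pr\'ekopa's theorem, $\Pr\{f\ge s\}$ is log-concave in $s$. Singular or repeated spectra follow by approximation. A supporting line at $s_0$ gives a $\beta$ such that
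\[
\Pr\{f\ge s\}\le e^{-n^2[r'+\beta(s-s_0)]}\quad\text{for all }s.
\]
Taking $s=0$ shows that $\beta\ge r'/K$. Integration over $0\le s\le K$ gives $\E e^{n^2\beta f}\le(1+n^2\beta K)e^{n^2(\beta s_0-r')}$. Thus
\[
\I_n(r',D)\le s_0+\frac{\ln(1+n^2\beta K)}{n^2\beta}=s_0+o(1),
\]
which proves the claim. Among $2^{R_{\rm fb}}$ independent rotations of $D$, one has rate at least $s_0$ with probability tending to one. Averaging over codebooks and letting $r'\uparrow r$ gives $\liminf C_n\ge\I(r,\mu)$.

\emph{Average constraint.} For $\lambda>0$, the rate of an admissible codebook is at most
\[
\lambda\rho+\E\max_i[f(A,\Sigma_i)-\lambda\tau(\Sigma_i)].
\]
By \eqref{Tb}, clipping the eigenvalues of each $\Sigma_i$ at $1/\lambda$ does not decrease this expression. The converse argument then gives
\[
\limsup C_n^{\rm av}\le\lambda\rho+\sup_{\rho'\ge0}[C(r,\rho')-\lambda\rho'].
\]
Since $C(r,\cdot)$ is nondecreasing, the infimum over $\lambda$ is its least concave majorant. That majorant is approached by time sharing between two codebooks, which costs one bit. The codebook can be selected by the phase of $H_{11}$, which is uniform and independent of $A$.

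\emph{Support and mean.} Choose $a_0>0$ and projections $\Pi$ with $\bar A\ge a_0\Pi$ and $p=\tau(\Pi)$ bounded below. Monotonicity of $T$ and Jensen's inequality give $\tau(T)\ge p^2/(p/a_0+\rho)\ge\delta>0$ whenever $\tau(\Sigma)\le\rho$. Thus unused power can be added uniformly with a strict gain. Next take $L>1/\delta$, and replace each $d_j$ by $\min(d_j,L)+\epsilon$, where $\epsilon=\frac1n\sum_j(d_j-L)_+$. This preserves the power. Integrating along the segment and using \eqref{Tb}, we see that $f$ increases by at least $\epsilon(\delta-1/L)$ for every $U$. An optimal profile is therefore supported in $[0,L]$.

\section{Proof of Theorem \ref{t2}}\label{a2}

For $\beta>0$ put $\gamma=\theta/\nu$ and
\[
\Phi(\beta)=\beta[\ln(c\nu)-\ell(c-1)]-\frac12\ln\frac{\theta}{c^3\nu^2}-\frac\beta2\ell(\beta)-\frac{c+3}2\ell(c-1).
\]

\begin{lemma}\label{l2}
For every $\beta>0$ and every compactly supported profile $\mu$ of mean $\rho$, we have $F(\beta,\mu)\le\Phi(\beta)$. Equality holds if and only if \eqref{dec} holds.
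\end{lemma}

\begin{IEEEproof}
Take $W,D$ as in (R3), with $k=\lfloor\beta n\rfloor$. Let $P$ be the law of $A^{-1}$, and let $P'$ be the law of $W-UDU^\dagger$ for an independent Haar $U$. Put $\Gamma_n(x)=\pi^{n(n-1)/2}\prod_{j=0}^{n-1}\Gamma(x-j)$. At $B>0$ the two densities are
\begin{align*}
p(B)&=\frac{n^{nL_R}}{\Gamma_n(L_R)}\det(B)^{-L_R-n}e^{-n\tr B^{-1}},\\
p'(B)&=\frac{(n\gamma)^{n(k+n)}}{\Gamma_n(k+n)}\det(B)^k e^{-n\gamma\tr(B+D)}\,e^{n^2F_n(k/n,B^{-1},D)} .
\end{align*}
Choose sets $\mathcal T_n$ with $P(\mathcal T_n)\to1$, on which the spectrum stays in a fixed compact subset of $(0,\infty)$ and the spectral law tends uniformly to $\hat\alpha$. We use $\int\ln a\,d\alpha=\ln c-\ell(c-1)$ and
\[
\psi(x)\triangleq\int_{x-1}^x(s\ln s-s)\,ds=(x-\tfrac12)\ln x-x+\tfrac14-\tfrac{x-1}2\ell(x-1).
\]
By Stirling's formula and Lemma \ref{l1}, uniformly on $\mathcal T_n$,
\[
\frac1{n^2}\ln\frac{p'}p\to F(\beta,\mu)+\theta\ln\gamma-\psi(\theta)+\psi(c)-\theta+c-(\theta+c)\!\int\!\ln a\,d\alpha=F(\beta,\mu)-\Phi(\beta).
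\]
So $n^{-2}\ln P'(\mathcal T_n)\to F-\Phi$, which proves the inequality. If \eqref{dec} holds, (R3) lets us choose the sets so that $P'(\mathcal T_n)\to1$ as well. Then $F=\Phi$.

If \eqref{dec} fails, choose a bounded Lipschitz function $h$ whose integrals against its two sides differ. Write $W=GG^\dagger/(n\gamma)$ with $G$ standard Gaussian. For large $K$, the event $\|W\|\le K$ has probability tending to one and contains the event $W-D\in\mathcal T_n$. On it, $\tau(h(W-D))$ is an $O(1/n)$-Lipschitz function of $G$. Gaussian concentration for a Lipschitz extension gives $P'(\mathcal T_n)\le e^{-\delta n^2}$ with $\delta>0$. Hence $F<\Phi$.
\end{IEEEproof}

\emph{The bound and its equality case.} Using $\beta\ell'(\beta)=\ell(\beta)-1/\theta<0$, we find
\[
\Phi'(\beta)=\ln(c\nu)-\ell(c-1)-\ell(\beta).
\]
The function $\beta\Phi'-\Phi$ is the right side of \eqref{rb}. It increases strictly from $-\Phi(0+)\le0$ to infinity, where we used $\Phi\ge F\ge0$. So \eqref{rb} has a unique solution $\beta$. It is the unique minimizer of $(r+\Phi)/\beta$, and the minimum is $\Phi'(\beta)$. This minimum is concave in $\rho$, because $\Phi$ depends on $\rho$ only through the term $\theta\ln\nu$. Theorem \ref{t1} and Lemma \ref{l2} give \eqref{ub}.

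If equality holds, every optimal profile satisfies $F(\beta,\mu)=\Phi(\beta)$ and hence \eqref{dec}. This determines its $R$-transform, so the profile is unique. Conversely, a solution of \eqref{dec} has mean $\rho$, and the convex function $F(\cdot,\mu)\le\Phi$ touches $\Phi$ at $\beta$. Therefore $F(\beta',\mu)\ge\beta'\Phi'(\beta)-r$ for all $\beta'$, and $\I(r,\mu)\ge\Phi'(\beta)$.

\emph{Existence.} We show that \eqref{dec} is solvable if $\nu\ge1/a_-$ and, for some $R>\sqrt c$,
\begin{equation}\label{R}
\gamma>(1+R)(c+R)\left(1+\sqrt{\frac{\theta(2R+1+c)}{R^2-c}}\right).
\end{equation}
For $|u|\le R$ put
\[
g(u)=(1+u)(c+u),\qquad Y(u)=\frac\theta{\gamma+g(u)}-\frac u{g(u)} .
\]
A calculation gives $\Im Y=-\Psi\,\Im u$, where
\[
\Psi(u)=\frac{\theta(2\Re u+1+c)}{|\gamma+g|^2}+\frac{c-|u|^2}{|g|^2}.
\]
The function $\Psi$ is positive for $|u|\le\sqrt c$. It is negative on $\Re u=-(1+c)/2$ and, by \eqref{R}, on $|u|=R$. Let $\mathcal D$ be the component of $\{\Im u>0,\Psi>0\}$ containing the upper half of the disc $|u|<\sqrt c$. Then $Y$ maps $\mathcal D$ properly to the lower half-plane. Its only pole on $\partial\mathcal D$ is the simple pole at $-1$, so it has degree one.

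The function $g\circ Y^{-1}$ is bounded. It maps the lower half-plane to the upper one, because $\Im g=(2\Re u+1+c)\Im u$. Near infinity it is analytic, real on the real axis, and asymptotic to $1/z$. It is therefore $\G\mu$ for a compactly supported probability measure $\mu$ with bounded density. On $[-\sqrt c,-1)$ the function $Y$ decreases to $-\infty$, so $\mu$ has no mass below
\[
Y(-\sqrt c)=\frac{\theta}{\gamma-\sqrt c\,a_-}-\frac1{a_-}>\nu-\frac1{a_-}\ge0 .
\]
By \eqref{mp}, $\G\hat\alpha(u/g)=-g$. The identity $u/g=\theta/(\gamma+g)-Y$ is then exactly \eqref{dec}, written in terms of $R$-transforms.

In case (a), $\frac{c+3}2\ell(c-1)<2$, so \eqref{rb} gives $\theta>e^6c^3\nu^2$ and $\gamma>20\sqrt\theta\,c^{3/2}$. For $R=\sqrt{2c}$, the right side of \eqref{R} is less than $6c^{3/2}(1+\sqrt{5\theta})<20\sqrt\theta\,c^{3/2}$.

In case (b), $x\ell(x)\to\frac12$ as $x\to\infty$, so \eqref{rb} gives $\theta\sim e^{2r}c^3\nu^2$ as $c\to\infty$. For $R=c^{2/3}$, the ratio of the two sides of \eqref{R} tends to $e^r>1$. Also $\nu\ge1/a_-$ for large $c$.

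\section{The Marginal Value of Power}\label{a3}

Let $\mu$ be supported in $[0,L]$. Let $D$ be diagonal, with entries in the support of $\mu$ and limiting law $\mu$. Let $\beta_n\to\beta\in(0,\infty)$. Draw $H$, and then draw $U$ with density
\begin{equation}\label{gibbs}
\exp\{n^2[\beta_nf(A,\Sigma)-F_n(\beta_n,A,D)]\},\qquad\Sigma=UDU^\dagger .
\end{equation}
Along a subsequence there are a coupling $\eta(da,dy)=p_y(da)\mu(dy)$ of $\alpha$ and $\mu$, and a bounded function $t\ge0$, such that
\[
\E\tau[h(A)g(\Sigma)]\to\iint h(a)g(y)\,d\eta,\qquad \E\tau[Tg(\Sigma)]\to\int tg\,d\mu
\]
for continuous $h,g$ of polynomial growth. Thus $t(y)$ is the marginal value of power on a beam of power $y$. Put $\bar a_y=\int a\,dp_y$ and $\tilde p_y=(1+ay)p_y$.

\begin{lemma}\label{l3}
There is a nondecreasing function $m$, determined $\alpha$-a.e.\ by $(\beta,\mu)$, with
\begin{equation}\label{mb}
0\le m(a)\le\beta\min(1,La),\qquad\int m\,d\alpha\le\beta a_+\int y\,d\mu,
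\end{equation}
such that, for $\mu$-a.e.\ $y$,
\begin{gather}
u\,\G\tilde p_y=\G(V_y\tilde p_y),\qquad V_y(a)\triangleq a-c+m(a)-\frac{\theta ay}{1+ay},\label{sd}\\
\beta y\,t(y)=\bar a_y-c+\int m\,dp_y,\qquad t(y)\le\frac{\bar a_y}{1+y\bar a_y}.\label{sd0}
\end{gather}
\end{lemma}

\begin{IEEEproof}
By invariance, $M=\beta_n\E[SA\mid H]$ is diagonal in an eigenbasis of $A$. Its entries are $m_i=na_i\partial F_n/\partial a_i$, and $0\le a_iS_{ii}\le\min(1,a_i\Sigma_{ii})$. The expansion of $\det(I+A\Sigma)$ in principal minors has nonnegative coefficients. So $F_n$ is a symmetric convex function of $(\ln a_i)$, and the $m_i$ are ordered like the $a_i$.

We show that the $m_i$ have a deterministic limit. Fix $g\in C_c^\infty(0,\infty)$. Replace $b_i=1/a_i$ by $b_i+sg(b_i)$ for small $s$, keeping zero eigenvalues fixed, and call the resulting free energy $F_n(s)$. Convexity in $(\ln a_i)$ and boundedness of the $m_i$ give $F_n''(s)\ge-K$. For an upper bound, write
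\[
n^2F_n=\ln\Big[\Delta(b)\int\det(B+UDU^\dagger)^{\beta_nn}dU\Big]-\ln\Delta(b)-\beta_nn\sum_i\ln b_i ,
\]
where $B=\mathrm{diag}(b)$. The first term is concave in the ordered vector $b$, by (R2) and Pr\'ekopa's theorem. The other two have second derivative $O(n^2)$ in $s$, because $g$ is Lipschitz and supported away from zero. Thus $|F_n''(s)|\le K$, first for generic spectra and then for all spectra by continuity.

By Lemma \ref{l1}, $F_n(s)$ has a deterministic limit almost surely. Hence so does $F_n'(0)=-\frac1n\sum_ia_ig(1/a_i)m_i$. Since $g$ is arbitrary, Helly's selection theorem gives a deterministic nondecreasing $m$ such that $\frac1n\sum_i|m_i-m(a_i)|\to0$ almost surely. It satisfies \eqref{mb}.

Now fix $U$ and integrate by parts in $H$ against the joint density, using Wirtinger derivatives. The variation $\delta H=H\Xi$ gives $\delta A=A\Xi$. Therefore
\begin{equation}\label{ibp}
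\E\sum_{i,l}\frac{\partial(H\Xi)_{il}}{\partial H_{il}}=n\,\E\tr[(A+M-\beta_nSA)\Xi].
\end{equation}
Let $P$ be the projection on the $j$th column of $U$, and put $y=d_j$. Then $P(I+yA)S=P(I+\Sigma A)S=yP$. For $\Xi=A^qP(I+yA)$, this gives $\tr(SA\Xi)=y\tr(A^{q+1}P)$. The divergence in \eqref{ibp} is
\[
L_R\tr\Xi+\sum_{i=1}^q\tr(A^i)\tr[A^{q-i}P(I+yA)]+ny\tr(A^{q+1}P).
\]
Multiply by $g(d_j)/n^2$ for an arbitrary continuous $g$, sum over $j$, and pass to the limit. For $\mu$-a.e.\ $y$ and all polynomials $h$, we obtain
\begin{equation}\label{weak}
\iint a'\,\frac{h(a)-h(a')}{a-a'}\,\alpha(da')\,\tilde p_y(da)=\int V_yh\,d\tilde p_y .
\end{equation}
By approximation this holds for $h\in C^1[0,a_+]$, and $h(a)=1/(\zeta-a)$ gives \eqref{sd}. The choice $\Xi=P$ in \eqref{ibp}, together with $SA=\Sigma T$, gives the equality in \eqref{sd0}. The inequality follows from \eqref{Tb} by bounding the concave function $x/(1+xy)$ by its tangent lines.
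\end{IEEEproof}

Equation \eqref{sd} can be solved in terms of $m$. For $a_-<a<a_+$ put
\[
Q_y(a)=V_y(a)-u(a+i0)=\omega(a)+m(a)-\frac{\theta ay}{1+ay},\qquad\xi_y(a)=\frac1\pi\arg Q_y(a)\in(0,1).
\]
On $(0,a_-)$, put $\xi_y=1$ if $c>1$ and $\xi_y=0$ if $c<1$. Put $\xi_y=0$ off $[0,a_+]$, and define $X_y(\zeta)=\zeta^{-1}e^{\G\xi_y(\zeta)}$. We write $Q_y(a_\pm)$ for the real limits of $Q_y$ from inside $(a_-,a_+)$.

\begin{lemma}\label{l4}
For $\mu$-a.e.\ $y$, we have $Q_y(a_+)\ge0$, and also $Q_y(a_-)\le0$ if $c>1$. For $\mu$-a.e.\ $y>0$, subject to $Q_y(a_-)>0$ in the case $c<1$, we have $\G\tilde p_y=(1+y\bar a_y)X_y$ and
\begin{equation}\label{t}
\beta t(y)=\theta\int_0^{a_+}\frac{\xi_y(a)\,da}{(1+ay)^2}-\int\frac a{1+ay}\,\alpha(da).
\end{equation}
\end{lemma}

\begin{IEEEproof}
Taking imaginary parts of the boundary values in \eqref{sd} shows that $Q_y(a)\G\tilde p_y(a+i0)$ is real for a.e.\ $a\in(a_-,a_+)$. So the function $\xi$ associated with $\tilde p_y$ in (C1) equals $\xi_y$ on that interval.

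Since $\int p_y\,d\mu=\alpha$, almost every $p_y$ is carried by the support of $\alpha$ and has no atom at $a_\pm$. If $Q_y(a_+)<0$, then $1-\xi=O(\sqrt{a_+-a})$, and (C1) produces an atom at $a_+$. Similarly, if $\xi=1$ just to the left of $a_-$ and $Q_y(a_-)>0$, there is an atom at $a_-$. On $(0,a_-)$ the function $\G\tilde p_y$ is real and decreasing, and it is negative if $c>1$. These facts give the two inequalities and show that $\xi=\xi_y$ on $(0,a_-)$ under the stated condition.

The logarithmic derivative of $\G\tilde p_y=(1+y\bar a_y)X_y$ at $\zeta=-1/y$ gives
\[
\int\frac a{1+ay}\,dp_y=\int\frac{\xi_y(a)\,da}{(1+ay)^2}.
\]
Equation \eqref{sd} at the same point gives $\int V_y\,dp_y=-\int ay(1+ay)^{-1}d\alpha$. With \eqref{sd0}, these identities yield \eqref{t}.
\end{IEEEproof}

It remains to match $\beta$ to the feedback rate.

\begin{lemma}\label{l5}
Let $r>0$, and suppose that $\mu$ is not a point mass. The sequence $\beta_n$ and the subsequence can be chosen so that $\beta$ attains the infimum in \eqref{I} and
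\begin{equation}\label{sub}
\I(r,\mu^g)\ge\I(r,\mu)+\int tg\,d\mu-\frac{a_+^2}2\int g^2d\mu .
\end{equation}
Here $g$ is any continuous function with $y+g(y)\ge0$ on the support of $\mu$, and $\mu^g$ is the image of $\mu$ under $y\mapsto y+g(y)$. If $\mu$ is optimal, then $\beta t(y)$ equals a constant $\gamma>0$ for $\mu$-a.e.\ $y>0$.
\end{lemma}

\begin{IEEEproof}
Let $n^2e_n(\beta)$ be the expected relative entropy of \eqref{gibbs}, with parameter $\beta$, with respect to Haar measure. Thus $e_n(\beta)=\beta\E f-\E F_n\le K\beta$. We use the Gibbs inequality
\begin{equation}\label{dv}
\E\,G\le n^2e_n+\E\ln\int e^{G}dU,\qquad G=G(H,U).
\end{equation}
We claim that some fixed $\beta$ has $e_n(\beta)>r$ for all large $n$. Suppose not. Then each $\beta$ has a limit coupling $\eta_\beta$, obtained along a subsequence with $e_n(\beta)\le r$.

Let $E_1,E_2$ be compact sets and $0<\delta<\min(\alpha(E_1),\mu(E_2),\frac12)$. Put $p=\lfloor\delta n\rfloor$. In an eigenbasis of $A$, let $U_0$ be the submatrix of $U$ formed by the $p$ rows with $a_i$ closest to $E_1$ and the $p$ columns with $d_j$ closest to $E_2$. Under Haar measure, $U_0$ has the classical density
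\[
\pi^{-p^2}\prod_{j=1}^p\frac{(n-j)!}{(n-p-j)!}\,\det(I-U_0U_0^\dagger)^{n-2p}\le(n/\pi)^{p^2}
\]
on $\{\|U_0\|\le1\}$. So $\int e^{-sn\tr U_0U_0^\dagger}dU\le s^{-p^2}$. Applying \eqref{dv} with $s=e^{1+r/\delta^2}$ gives
\begin{equation}\label{pos}
\eta_\beta(E_1\times E_2)\ge\delta^2e^{-1-r/\delta^2}.
\end{equation}
Let $\beta\to\infty$ along a sequence for which $\eta_\beta\to\eta_\infty$ and $m/\beta\to m_\infty$ in $L^1(\alpha)$. Dividing \eqref{weak} by $\beta$ gives $m_\infty(a)=ay/(1+ay)$ for $\eta_\infty$-a.e.\ $(a,y)$. Thus $y$ is a function of $a$ on $\{a>0\}$. Since $\mu$ is not a point mass, there are compact sets $E_1,E_2$ of positive $\alpha$- and $\mu$-measure with $\eta_\infty(E_1\times E_2)=0$. This contradicts \eqref{pos}, which passes to weak limits. The claim follows.

By continuity we can choose $\beta_n$ in a compact subset of $(0,\infty)$ with $e_n(\beta_n)=r$, and pass to a convergent subsequence. Then $\E f\to(r+F(\beta,\mu))/\beta$. For every $\beta'>0$, \eqref{dv} gives
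\[
\frac{r+\E F_n(\beta',A,D+g(D))}{\beta'}\ge\E f(A,\Sigma+g(\Sigma)).
\]
The case $g=0$ shows that $\beta$ is a minimizer. The second derivative of $f$ in the direction $g(\Sigma)$ is at least $-\|A\|^2\tau(g(\Sigma)^2)$, which gives \eqref{sub}.

If $\mu$ is optimal, apply \eqref{sub} to $g(y)=\pm\epsilon yg_0(y)$ with $\int yg_0\,d\mu=0$, and let $\epsilon\to0$. This shows that $t$ is $\mu$-a.e.\ constant on $(0,\infty)$. The constant is positive, because $f\le(1+L\|A\|)\tau(\Sigma T)$ and $\I(r,\mu)>0$.
\end{IEEEproof}

\section{Proof of Theorem \ref{t3}}\label{a4}

Suppose that the support of $\mu$ accumulates at a point $y_0$ strictly between its extreme points. Take $\beta,\gamma$ from Lemma \ref{l5}. We prove (i) in four steps.

\emph{Step 1: the marginal value is constant.} The numbers $Q_y(a_+)$ and, for $c>1$, $Q_y(a_-)$ decrease strictly in $y$. Since $\mu$ has mass on both sides of $y_0$, Lemma \ref{l4} gives $Q_{y_0}(a_+)>0$, and $Q_{y_0}(a_-)<0$ if $c>1$. If $c=1$, then $\Im\omega\sim\sqrt a$ near zero. In both cases $|Q_{y_0}(a)|\ge\delta\sqrt a$ on $(a_-,a_+)$ for some $\delta>0$.

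Define $V_z,Q_z$ for complex $z$ by the same formulas, and put $Q_z^*=V_z-u(a-i0)$. On a small disc $\mathcal O$ about $y_0$, the expression $\xi_z=(\ln Q_z-\ln Q_z^*)/(2\pi i)$ continues $\xi_y$ analytically, and $\|\xi_z-\xi_{y_0}\|_\infty=O(|z-y_0|)$. The right side of \eqref{t} is therefore analytic on $\mathcal O$. It equals $\gamma$ at the points of the support in $\mathcal O$, and hence on all of $\mathcal O$.

\emph{Step 2: a global boundary relation.} For $\Im z>0$ define
\[
Z(z,\zeta)=\frac\theta{1+\zeta z}-\G q_z(\zeta),\qquad q_z=\int\frac{\tilde p_y}{z-y}\,\mu(dy).
\]
The measure $q_z$ has a density bounded by $K\alpha'/\Im z$, and $\alpha'\in L^{3/2}$. Since
\[
V_y-V_z=\frac{\theta a(z-y)}{(1+ay)(1+az)},
\]
integration of \eqref{sd} gives $u\,\G q_z=\G(V_zq_z)+\G\big(\frac{\theta a}{1+az}\alpha\big)$. Take the jump across the real axis, and recall that $u=\G(a\alpha)$. The result is
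\begin{equation}\label{rh}
Q_z(a)Z(z,a+i0)=Q_z^*(a)Z(z,a-i0)\quad\text{for a.e. }a\in(a_-,a_+).
\end{equation}
The exceptional set can be chosen independently of $z$. Indeed, by Cauchy's formula in $z$ and the maximal inequality in (C2), for a.e.\ $a$ the functions $Z(\cdot,\zeta)$ are locally bounded as $\zeta\to a$ nontangentially. They converge on a countable dense set of $z$, so they converge locally uniformly by Vitali's theorem.

\emph{Step 3: a zero of $Z$.} Put
\[
N(z)=\frac\theta{\gamma+\G\mu(z)},\qquad b(z)=N(z)-z .
\]
We claim that
\begin{equation}\label{zero}
Z(z,1/b(z))=0\qquad\text{if }z\in\mathcal O,\ \Im z>0,\ b(z)\notin\mathbb R .
\end{equation}

First, $1/X_{y_0}$ is bounded on bounded sets. To see this, extend $\xi_{y_0}$ by one on $(-\infty,0)$, so that $\ln|X_{y_0}(\zeta)|=\int\ln|\zeta-a|\,d\xi_{y_0}(a)$. An increase of $m$ decreases $\arg Q_{y_0}$, and the jumps at $a_\pm$ are downward. The smooth terms of $Q_{y_0}$ contribute at most $K\,da/\sqrt{(a-a_-)(a_+-a)}$ to $d\xi_{y_0}$. This follows from the lower bound on $|Q_{y_0}|$ and, for $c=1$, from $\Re Q_{y_0}=O(a)$ near zero. So the positive part of $d\xi_{y_0}$ is dominated by a multiple of the arcsine law, whose logarithmic potential is locally bounded. This proves the assertion.

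After shrinking $\mathcal O$, (C2) shows that $1/X_z$ is locally uniformly bounded in $L^6$ on horizontal segments. The function
\[
\Theta(\zeta)=(1+\zeta z)Z(z,\zeta)/X_z(\zeta)
\]
is then locally uniformly bounded in $L^{6/5}$ on such segments. The function $X_z$ satisfies the same relation \eqref{rh} as $Z$, and neither has a jump elsewhere. So the upper and lower boundary values of $\Theta$ agree almost everywhere, and $\Theta$ is entire by Morera's theorem. It is $O(|\zeta|)$ at infinity, so it is affine.

At $\zeta=-1/z$, the numerator of $\Theta$ equals $\theta$, and its derivative is
\[
z^2\iint\frac{1+ay}{(1+az)(z-y)}\,d\eta=z^2\Big[\G\mu(z)-\int\frac a{1+az}\,d\alpha\Big].
\]
At the same point, $X_z'/X_z=z-z^2\int\xi_z(1+az)^{-2}da$. By Step 1, $\Theta'/\Theta=-z+z^2/N(z)$ there. Hence $\Theta$ is a multiple of $1-\zeta b(z)$, which proves \eqref{zero}.

\emph{Step 4: identification of $\hat\alpha$.} The function $N$ preserves the upper half-plane and is analytic at infinity. So $N=\theta/\gamma-\G\sigma$ for a finite positive measure $\sigma$ of compact support. By (C3), $b$ maps $\Omega=\{\Im z>\chi(\Re z)\}$ conformally onto the lower half-plane. On $\Lambda=\{0<\Im z<\chi(\Re z)\}$ we have $\Im b>0$. Additivity of $R$-transforms and analytic continuation give
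\begin{equation}\label{subord}
\G(w_{\theta,\gamma}\boxplus\check\mu)(b(z))=-\G\mu(z),\qquad z\in\Omega .
\end{equation}

The function $Z(z,1/b(z))$ is analytic on $\Omega$ and on $\Lambda$. It is not identically zero on $\Omega$: as $z\to i\infty$, its first term $\theta b/N$ is unbounded while its second term is bounded. By \eqref{zero}, it must therefore vanish on some component of $\Lambda$. The map $b$ sends the upper boundary arc of this component onto a bounded open interval $\mathcal J$.

For a.e.\ $b_0=b(z_0)\in\mathcal J$, we have $b_0\ne0$ and $b'(z_0)\ne0$. Put $a=1/b_0$. Approach from $\Lambda$ gives $Z(z_0,a-i0)=0$. Approach from $\Omega$ gives $Z(z_0,a+i0)\ne0$ for a.e.\ $b_0$, by the Luzin--Privalov theorem. Hence $a\in(a_-,a_+)$, and \eqref{rh} forces $Q_{z_0}(a)=0$. Since $\theta/(b_0+z_0)=\gamma+\G\mu(z_0)$, the imaginary part of this equation reads
\[
-\tfrac1\pi\Im\G\mu(z_0)=a^2\alpha'(a).
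\]
The right side is the density of $\hat\alpha$ at $b_0$. By \eqref{subord}, the measures $\hat\alpha$ and $w_{\theta,\gamma}\boxplus\check\mu$ have the same positive density on $\mathcal J$.

On the arc we have $\Im N=\Im z$. With the Cauchy--Schwarz inequality, this gives
\[
|\gamma+\G\mu|^2=\theta\,|\Im\G\mu|/\Im z\ge\theta|\G\mu|^2 .
\]
Since $\theta>1$, $\G\mu$ is bounded on the arc, and $\Im\G\mu=O(\Im z)$ there. The common density thus tends to zero at both ends of $\mathcal J$. This is impossible for $c=1$, where the density of $\hat\alpha$ is positive on $(\frac14,\infty)$. For $c>1$ it forces $\mathcal J=(1/a_+,1/a_-)$. Both measures have mass one, so they coincide.

Comparison of the means gives $\theta/\gamma=\nu$. By Lemma \ref{l2}, $F(\cdot,\mu)\le\Phi$ with equality at $\beta$. Since $\beta$ minimizes $(r+F)/\beta$, it also minimizes $(r+\Phi)/\beta$, and so it solves \eqref{rb}. This proves (i).

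\section{Proof of Theorem \ref{t4}}\label{a5}

\emph{Step 1: a scalar problem.} Put
\[
J(x)=x-c-c\ln(x/c),\qquad\phi_\beta(y)=\max_{x>0}\,[\beta\ln(1+xy)-J(x)].
\]
Hadamard's inequality gives $\det(I+AUDU^\dagger)\le\prod_j(1+d_jv_j^\dagger Av_j)$, where $v_j$ are the columns of $U$. For fixed $U$, the variables $nv_j^\dagger Av_j$ are independent with law $\mathrm{Gamma}(L_R,1)$. Jensen's inequality and Laplace's method therefore give, for compactly supported $\mu$,
\begin{equation}\label{had}
F(\beta,\mu)\le\int\phi_\beta\,d\mu .
\end{equation}

The maximizer $x=x_\beta(y)$ satisfies
\begin{equation}\label{x}
x-c=\frac{\beta xy}{1+xy},\qquad\phi_\beta'(y)=\frac{x-c}y=x(\beta+c-x).
\end{equation}
As $y$ runs from $0$ to $\infty$, $x$ increases from $c$ to $c+\beta$ with positive derivative. For $y>0$, it also increases strictly with $\beta$.

Let $\beta>c$. Then $\phi_\beta''$ is first positive and then negative. So $\phi_\beta(y)/y$ has a unique maximizer $y_\beta>0$, at which $\phi_\beta''<0$. The maximum is $\gamma_\beta=\phi_\beta'(y_\beta)>\phi_\beta'(0)=\beta c$. By \eqref{x}, the equation $\phi_\beta'=\gamma_\beta$ has exactly two roots $y_\beta^-<y_\beta$, both positive, and $\phi_\beta''(y_\beta^-)>0$. Also $x_\beta(y_\beta)<\beta$, so $y_\beta<(\beta-c)/c^2$. Define
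\[
\kappa(\beta)=\frac{J(x)}{y_\beta}=\gamma_\beta\frac{J(x)}{x-c},\qquad x=x_\beta(y_\beta).
\]
This function is positive and continuous, and it tends to zero as $\beta\downarrow c$.

\emph{Step 2: profiles of small mean.} We claim that there is $y_*=y_*(c)>0$ with the following property. Let $\beta_j\to\beta\in[c/2,2c]$, and let $\mu_j$ be compactly supported profiles whose means tend to zero. Then, for large $j$, \eqref{t} holds for $\mu_j$-a.e.\ $y\in(0,y_*]$. Its right side, denoted $\beta_jt_j$, satisfies
\begin{equation}\label{c1conv}
\beta_jt_j\to\phi_\beta'\quad\text{in }C^1[0,y_*].
\end{equation}

By \eqref{mb} and monotonicity, $m_j\to0$ uniformly on compact subsets of $[a_-,a_+)$. Near $a_+$ we have $\Re\omega>0$ and $m_j\ge0$. Thus $|\omega+m_j|\ge\frac12\sqrt a$ for large $j$. Choose $y_*<\frac13$ so small that $|\theta ay/(1+ay)|\le\frac14\sqrt a$ for all complex $|y|\le2y_*$, $0\le a\le a_+$ and $\theta\le2+2c$. If $c<1$, then $\omega(a_-)=\sqrt{a_-}$, so $Q_y(a_-)>0$ and Lemma \ref{l4} applies. The functions $\xi_y$ are uniformly bounded and analytic in $|y|<2y_*$. They converge to the function defined by $m=0$. Hence the $t_j$ converge in $C^1[0,y_*]$ to a limit $t^0$ that does not depend on the profiles.

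To compute $t^0(y)$, take the profiles $(1-s)\delta_0+s\delta_y$ with $s\to0$. By Lemma \ref{l4}, the measures $\tilde p_y$ converge. The limit has no atom at $a_+$, because its function $\xi$ is $O(\sqrt{a_+-a})$ there. So $\int m\,d\tilde p_y\to0$, and the limit satisfies \eqref{sd} and \eqref{sd0} with $m=0$. Using \eqref{mp}, we can rewrite \eqref{sd} as
\[
\zeta\Big[\frac1{1+u}-\frac{\theta y}{1+y\zeta}\Big]\G\tilde p_y(\zeta)=1+y\bar a_y-\frac{\theta y}{1+y\zeta}.
\]
Let $x=x_\beta(y)$. The value $u=-xy/(1+xy)$ lies in $(-\min(1,c),0)$, so it is attained at some $\zeta<0$. There $1+y\zeta=\theta y(1+u)$, by \eqref{mp} and \eqref{x}. Thus the bracket vanishes and $\bar a_y=x$. Now \eqref{sd0} gives $\beta t^0(y)=(x-c)/y=\phi_\beta'(y)$, which proves \eqref{c1conv}.

For the profile $(1-s)\delta_0+s\delta_y$, the derivative of $\E F_n$ in $y$ tends to $\beta s\,t(y)$. Integration in $y$ and bounded convergence give
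\begin{equation}\label{low}
\lim_{s\to0}\frac1sF\big(\beta,(1-s)\delta_0+s\delta_y\big)=\phi_\beta(y),\qquad0<y\le y_*,\quad c/2\le\beta\le2c .
\end{equation}

\emph{Step 3: almost all power is near one level.} Fix $\beta_1\in(c,2c)$ with $(\beta_1-c)/c^2\le y_*$, and put $\kappa_0=\kappa(\beta_1)$. By compactness it suffices to treat sequences with $\rho_j\to0$ and $r_j/\rho_j\to\kappa\in(0,\kappa_0)$. Choose $\beta_0\in(c,\beta_1)$ with $\kappa(\beta_0)=\kappa$. Write $y_0=y_{\beta_0}$, $y_0^-=y_{\beta_0}^-$ and $\gamma_0=\gamma_{\beta_0}$.

Call a sequence of compactly supported profiles $\mu_j$ of mean $\rho_j$ \emph{concentrated} if $y\mu_j(dy)/\rho_j\to\delta_{y_0}$ weakly. Such a $\mu_j$ is at distance $o(\rho_j)$ from the on/off profile with level $y_0$ and mean $\rho_j$. By \eqref{low},
\[
\frac{r_j+F(\beta,\mu_j)}{\beta\rho_j}\to\frac{\kappa+\phi_\beta(y_0)/y_0}\beta,\qquad c/2\le\beta\le2c .
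\]
The derivative of the limit is $[J(x_\beta(y_0))/y_0-\kappa]/\beta^2$, so the limit has a strict minimum at $\beta_0$. All these functions are convex in $1/\beta$. For every concentrated sequence, the minimizers $\beta_j$ of Lemma \ref{l5} therefore tend to $\beta_0$, and $\I(r_j,\mu_j)/\rho_j\to(\kappa+\gamma_0)/\beta_0$.

Now let $\mu_j$ be optimal. Comparison with a concentrated sequence, together with \eqref{had}, gives
\[
\liminf_j\int\frac{\phi_{\beta_0}(y)}y\,\frac{y\mu_j(dy)}{\rho_j}\ge\gamma_0 .
\]
On $[0,\infty]$ the integrand attains its maximum $\gamma_0$ only at $y_0$. So the optimal sequence is concentrated. By \eqref{c1conv}, the constants $\gamma_j$ of Lemma \ref{l5} tend to $\gamma_0$.

\emph{Step 4: there is no other positive level.} For $\mu_j$-a.e.\ $y>0$, put $x=c+\gamma_jy$. By \eqref{sd0} and $m\ge0$, we have $\bar a_y\le x$ and $\gamma_j\le\beta_jx/(1+xy)$. The last inequality is equivalent to $\gamma_j\le x(\beta_j+c-x)$. For large $j$ we have $\gamma_j>\beta_jc$, so $x<\beta_j$ and $y<y_*$.

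All positive levels of $\mu_j$ are thus roots of $\beta_jt_j=\gamma_j$ in $[0,y_*]$. By \eqref{c1conv} there are at most two such roots, $y_j^-\to y_0^-$ and $y_j\to y_0$.

Suppose that $\mu_j$ has an atom at $y_j^-$ for infinitely many $j$. Fix $0<\epsilon_0<y_0^-/2$ such that $\phi_{\beta_0}''>0$ within distance $2\epsilon_0$ of $y_0^-$. For $0\le\epsilon\le\epsilon_0$, obtain $\mu_j^\epsilon$ by splitting this atom equally between $y_j^--\epsilon$ and $y_j^-+\epsilon$. The mean is unchanged, and $\mu_j^{\epsilon_j}$ is concentrated for every choice of $\epsilon_j$. By Step 3 and \eqref{c1conv}, for all large $j$ and all $\epsilon\in(0,\epsilon_0]$, the function $t$ that Lemma \ref{l5} associates with $\mu_j^\epsilon$ satisfies
\[
t(y_j^-+\epsilon)>t(y_j^--\epsilon).
\]
By \eqref{sub}, the continuous function $\epsilon\mapsto\I(r_j,\mu_j^\epsilon)$ has a positive lower right derivative on $(0,\epsilon_0)$. It is therefore strictly increasing, which contradicts the optimality of $\mu_j$. Hence $\mu_j$ is supported on $\{0,y_j\}$ for all large $j$, and the theorem is proved.

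\end{document}
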